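\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\NE}{\overline{\rm NE}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\env}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Weak Zariski decompositions beyond the NQC condition]{Weak Zariski decompositions and minimal models for generalized lc pairs beyond the NQC condition}
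\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a projective generalized lc pair with a birational NQC weak Zariski decomposition has a minimal model, provided that on each lc place its nef part is a positive combination of pseudo-effective Cartier divisors. For an arbitrary nef part, we characterize by weak Zariski decompositions the pairs which have a minimal model with NQC adjoint divisor. A condition on the lc places is necessary: in every dimension at least four, there is a generalized lc pair whose adjoint divisor is big and has no birational Zariski decomposition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\Cc$, and are projective unless they are germs.

A generalized pair (g-pair) $(X,B+M)$ comes with a nef $\Rr$-divisor $\tilde M$ on a birational model of $X$. A divisor is \emph{NQC} if it is numerically a non-negative combination of nef Cartier divisors, and the g-pair is NQC if $\tilde M$ is. A \emph{birational weak Zariski decomposition} is an expression
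\[
g^*(K_X+B+M)\equiv P+N
\]
on a resolution $g\colon Y\to X$, with $P$ nef and $N\ge0$. It is called NQC if $P$ is. Building on \cite{Bir12,BH14}, Han and Li studied the following two statements.

\begin{conjecture}\label{conj:mm}
A pseudo-effective $\Qq$-factorial NQC g-dlt pair has a g-log terminal model.
\end{conjecture}

\begin{conjecture}\label{conj:wzd}
A pseudo-effective $\Qq$-factorial NQC g-dlt pair has a birational NQC weak Zariski decomposition.
\end{conjecture}

They proved that these conjectures are equivalent \cite[Theorem 1.5]{HL}. Lazi\'c--Tsakanikas \cite{LT,LT2} and Tsakanikas--Xie \cite{TX} obtained the equivalence for a single NQC g-lc pair, assuming the existence of minimal models for smooth varieties of lower dimension, and reduced both conjectures to smooth varieties. The smooth case was settled by OpenAI \cite{OAI}; see \cite{HW} for K\"ahler klt pairs. Thus the question is now what happens when $\tilde M$ is not NQC.

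The closest result in this direction is due to Hu \cite{Hu}. He assumes that $K_X+B+M$ has a birational Zariski decomposition in the sense of Nakayama, and that either $\tilde M$ or the positive part is log numerically effective. He obtains a minimal model for g-klt pairs, and for g-lc pairs of dimension three. We treat g-lc pairs of every dimension, and we need only weak decompositions.

We call a divisor \emph{PQC} if it is numerically a non-negative combination of \emph{pseudo-effective} Cartier divisors. NQC divisors, effective divisors and big divisors are all PQC. A divisor on a birational model of $X$ is \emph{PQC on the g-lc places} if its pullback to every g-lc place is PQC. An \emph{NQC minimal model} is a g-log minimal model $(Y,B_Y+M_Y)$ for which $K_Y+B_Y+M_Y$ is NQC; this does not ask that $\tilde M$ be NQC.

Our first theorem says that the equivalence of Han and Li needs a hypothesis on the nef part only on the g-lc places, and that PQC is enough there.

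\begin{theorem}\label{thm:A}
Let $(X,B+M)$ be a g-lc pair such that $\tilde M$ is PQC on the g-lc places. The following are equivalent.
\begin{enumerate}
\item $(X,B+M)$ has an NQC minimal model.
\item $(X,B+M)$ has a birational NQC weak Zariski decomposition.
\item $K_X+B+M$ is PQC.
\end{enumerate}
If $\tilde M$ is itself PQC, then they hold whenever $K_X+B+M$ is pseudo-effective.
\end{theorem}

The last assertion contains the existence of minimal models for projective NQC g-lc pairs.

For a completely arbitrary nef part, the condition moves to the decomposition. We call $P+N$ \emph{adapted} if every g-lc place $E$ with $\ord_E(N)>0$ satisfies $\sigma_E(K_X+B+M)>0$, where $\sigma_E$ is Nakayama's asymptotic multiplicity.

\begin{theorem}\label{thm:B}
Let $(X,B+M)$ be any g-lc pair. The following are equivalent.
\begin{enumerate}
\item $(X,B+M)$ has an NQC minimal model.
\item It has an adapted birational NQC weak Zariski decomposition.
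\item It has an adapted birational weak Zariski decomposition $P+N$ such that $P$ is PQC and is PQC on the g-lc places.
\end{enumerate}
They hold whenever the numerical class of $K_X+B+M$ is rational and pseudo-effective. If they hold and $(X,B+M)$ is $\Qq$-factorial g-dlt, then every g-MMP with scaling of an ample divisor terminates, so there is a g-log terminal model.
\end{theorem}

Zariski decompositions are adapted. Hence both cases of Hu's theorem extend to g-lc pairs of all dimensions, and the first needs no decomposition at all.

\begin{corollary}
A pseudo-effective g-lc pair has a g-log minimal model in each of the following cases.
\begin{enumerate}
\item $\tilde M$ and its pullbacks to the g-lc places are numerically equivalent to effective divisors.
\item $K_X+B+M$ has a birational Zariski decomposition whose positive part has this property. This includes the case of numerical dimension zero.
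\end{enumerate}
\end{corollary}

One would most like to drop all conditions on the g-lc places, so that an NQC weak Zariski decomposition always produces a minimal model. This is false.

\begin{theorem}\label{thm:C}
For every $n\ge4$, there are a log smooth plt pair $(X,B)$ of dimension $n$ with $B$ rational, and a nef and big $\Rr$-divisor $M$ on $X$, such that for every $t\ge1$:
\begin{enumerate}
\item $K_X+B+tM$ is big, so it has an NQC weak Zariski decomposition;
\item it has an adapted weak Zariski decomposition with $P$ big;
\item it has no birational Zariski decomposition, so $(X,B+tM)$ has no g-log minimal model.
\end{enumerate}
\end{theorem}

Let us outline the proofs of the positive results. Without the NQC condition, the coefficients arising from adjunction need not lie in a DCC set, and the usual proof of special termination breaks down. We write $K_X+B+M\equiv G+P$, where $(G,P)$ is $(K_X+B,M)$ or $(N,P)$, and run a g-MMP whose steps are all $G$-negative. The changes of $G$ along a g-lc center are discrete, and this replaces the difficulty. We then go through the g-lc centers by increasing dimension. Once the flips avoid the smaller centers, they take place in the klt locus of the next one. There the PQC condition bounds both the lengths of extremal rays and the changes of a rational space of divisors containing the adjoint class.

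\begin{remark}
The deepest input is the local phase theorem of the preprint \cite{OAI} (Theorem \ref{thm:phase}). Steps 2--4 in the proof of Theorem \ref{thm:special} adapt to real divisors on g-lc centers the argument by which \cite{OAI} and \cite{HW} bound the index of one rational canonical divisor. The $P$-trivial MMP is modelled on \cite{Hu}, and the MMP with scaling of $P$ comes from \cite{BH14,HL}. Our example follows the pattern of Nakayama's \cite[Chapter IV]{Nak}.

We do not treat the relative setting. We also do not decide whether every pseudo-effective g-lc pair has a birational weak Zariski decomposition with $P$ merely nef.
\end{remark}

Section \ref{sec:pre} fixes notation and recalls the phase theorem. Section \ref{sec:rays} studies extremal rays which avoid the non-klt locus. Section \ref{sec:special} proves special termination, and Section \ref{sec:proofs} proves the theorems above.

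\section{Preliminaries}\label{sec:pre}

\subsection{Generalized pairs}
We use the definitions of g-lc, g-klt and g-dlt pairs, and of g-log minimal and terminal models, in \cite[\S2]{HL}. Divisors have real coefficients.

A \emph{valuation} is $w=c\ord_E$, where $E$ is a prime divisor over the variety and $c>0$. It is \emph{integral} if $c\in\Zz$. We write $a(w,X,B+M)$ for the log discrepancy, and $A_T(w)$ for $a(w,T,0)$. For a smooth variety $W$, we use two standard facts.
\begin{enumerate}
\item[(V1)] If $\Gamma$ ranges over effective divisors on $W$ of bounded degree, then $w(\Gamma)\le CA_W(w)$ for a constant $C$ and all $w$.
\item[(V2)] If $(S,\Delta+M)$ is g-klt outside a closed set $Z$, and $S$ is birational to $W$, then there is $c>0$ with $a(w,S,\Delta+M)\ge cA_W(w)$ whenever the center of $w$ is not contained in $Z$.
\end{enumerate}
The first holds because the multiplicities of $\Gamma$ are bounded. It implies that $A_W/A_{W'}$ is bounded for any two birational smooth varieties. The second is checked on a log resolution.

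Let $(X,B+M)$ be $\Qq$-factorial g-dlt. Then $(X,B)$ is dlt with the same lc centers. A \emph{stratum} is either $X$ or a g-lc center. For a stratum $S$, let $Z_S$ be the union of the strata properly contained in $S$. Repeated adjunction \cite[Lemma 2.6]{HL} gives
\[
(K_X+B)|_S=K_S+\Theta_S,\qquad (K_X+B+M)|_S=K_S+B_S+M_S.
\]
Here $(S,\Theta_S)$ is dlt, $B_S\ge\Theta_S$, and $(S,B_S+M_S)$ is g-dlt and is g-klt outside $Z_S$. In particular, $M|_S$ is pseudo-effective. We denote by $S'\to S$ a small $\Qq$-factorialization. The variety $S'$ is klt, and the negativity lemma gives
\begin{equation}\label{eq:compare}
a(w,S,B_S+M_S)\le a(w,S,\Theta_S)\le A_{S'}(w).
\end{equation}

A g-MMP can be run on $(X,B+M)$ and preserves the $\Qq$-factorial g-dlt property. If $Q$ is ample, then $K_X+B+M+Q\sim_\Rr K_X+\Delta$ for a klt pair with $\Delta$ big. Neither fact needs the NQC condition \cite[Lemmas 3.5 and 3.7]{HL}. For such a klt pair there are only finitely many negative extremal rays, and every MMP terminates (\cite{BCHM} with scaling, \cite[Theorem 1.1]{Has} in general). In an infinite g-MMP, all sufficiently late steps are flips and are isomorphisms at the generic points of all strata.

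\subsection{Minimal models and Zariski decompositions}
For a pseudo-effective divisor $L$ and an ample divisor $H$, put
\[
\sigma_w(L)=\lim_{\epsilon\to0^+}\inf\{w(\Gamma)\mid 0\le\Gamma\equiv L+\epsilon H\}.
\]
On a smooth variety, put $N_\sigma(L)=\sum_E\sigma_E(L)E$. We use the basic properties in \cite[Chapter III]{Nak}, including the lower semicontinuity of $\sigma_w$.

A birational weak Zariski decomposition $g^*L\equiv P+N$ is a \emph{birational Zariski decomposition} if $N=N_\sigma(g^*L)$. In that case $w(N)=\sigma_w(L)$ for all $w$. A g-log minimal model $Y$ gives such a decomposition on a common resolution: $P$ is the pullback of $K_Y+B_Y+M_Y$, and $N$ is effective and exceptional over $Y$.

\begin{lemma}\label{lem:reduce}
Let $(X,B+M)$ be g-lc with $D=K_X+B+M$ pseudo-effective. Let $g\colon W\to X$ be a log resolution carrying $\tilde M$, and let $(W,\Gamma)$ be log smooth and lc with
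\[
D_W:=K_W+\Gamma+\tilde M=g^*D+E^+-E^-.
\]
Assume that $E^+\ge0$, and that its components are exactly the exceptional divisors of positive log discrepancy. Assume that $E^-\ge0$, and that $\ord_F(E^-)<\sigma_F(D)$ for every component $F$ of $E^-$. If a g-MMP on $D_W$ terminates, then its output $Y$ is a g-log minimal model of $(X,B+M)$.
\end{lemma}

\begin{proof}
The g-MMP contracts exactly the components of $N_\sigma(D_W)=N_\sigma(g^*D)+E^+-E^-$. These include the components of $E^+$ and $E^-$. Hence the boundary on $Y$ is the transform of $B$ plus the reduced exceptional divisor over $X$. If a prime divisor $F\subset X$ is contracted, its log discrepancy on $Y$ exceeds that on $X$ by $\sigma_F(D_W)+\ord_F(E^-)>0$.
\end{proof}

\subsection{Pseudo-effective $\Qq$-Cartier combinations (PQC)}
Let $\env L$ be the smallest rational subspace of $N^1(X)_\Rr$ containing the class of $L$. A curve which is trivial on $L$ is trivial on $\env L$. The coordinates of $L$ in a rational basis of $\env L$ are linearly independent over $\Qq$. For any morphism $f$, we have $f^*\env L=\env{f^*L}$.

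The divisor $L$ is PQC (resp.\ NQC) if and only if a neighborhood of $L$ in $\env L$ consists of pseudo-effective (resp.\ nef) classes. Hence, for $f$ surjective, $L$ is PQC if and only if $f^*L$ is. The PQC property is also preserved by sums, and by pushforward under birational contractions of $\Qq$-factorial varieties.

\subsection{Valuations with prescribed phases}

\begin{theorem}[{\cite[Theorem 3.1]{OAI}}]\label{thm:phase}
Let $(V_i,o_i)$ be a sequence of algebraic Gorenstein klt germs of fixed dimension $d\ge2$, with $o_i$ closed. Suppose that a finite cyclic group acts on each germ, fixes $o_i$, and admits a semi-invariant generator of the canonical sheaf. Choose an element $g_i$ of each group. After passing to a subsequence, there are a constant $C$, a positive integer $q$, and valuations $w'_i$ centered at $o_i$, such that $A_{V_i}(w'_i)\le C$ and
\[
w'_i(h)\equiv q\alpha\pmod\Zz
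\]
for every nonzero semi-invariant rational function $h$ on which $g_i$ acts by $e^{2\pi\sqrt{-1}\alpha}$.
\end{theorem}

\begin{lemma}\label{lem:phase}
Let $(T_i,x_i)$ be $\Qq$-factorial klt germs of dimension $d\ge2$ at closed points. For each $i$, let $\chi_i$ be a homomorphism from a finite subgroup of $\Cl(\Oo_{T_i,x_i})$ to $\Rr/\Zz$. After passing to a subsequence, there are $C$, $q\in\Zz_{>0}$, and integral valuations $w_i$ centered at $x_i$, such that $A_{T_i}(w_i)\le C$ and $w_i(L)\equiv q\chi_i(L)\pmod\Zz$ for every Weil divisor $L$ with class in that subgroup.
\end{lemma}

\begin{proof}
Drop the index $i$. Enlarge the subgroup to a finite group $\Lambda$ containing $K_T$, and extend $\chi$. Write $\Lambda=\bigoplus(\Zz/n_k)E_k$, with $n_kE_k=\operatorname{div}(h_k)$ near $x$. Let $\pi\colon V\to T$ be the normalization in the field generated by the $h_k^{1/n_k}$. By Kummer theory, $\pi$ is Galois with group $\operatorname{Hom}(\Lambda,\Rr/\Zz)$, and it is \'etale in codimension one.

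For $L\in\Lambda$, the pullback $\pi^*L$ is the divisor of a semi-invariant function of character $L$. Hence $V$ is Gorenstein klt and has a semi-invariant canonical generator. A regular semi-invariant of character $L\ne0$ vanishes on $\pi^{-1}(x)$, since otherwise it would be a unit and $L$ would be principal. So $\pi^{-1}(x)$ is a single point.

Apply Theorem \ref{thm:phase} to the cyclic group generated by the element $\chi$, and restrict the valuation to $\Cc(T)$. Restriction preserves its log discrepancy.
\end{proof}

\section{Extremal rays outside the non-klt locus}\label{sec:rays}

\subsection{Length of extremal rays}
Let $S$ be a normal variety of dimension $d$, and $Z\subsetneq S$ a closed subset. Consider the classes $c(K_S+\Gamma)$, where $0<c\le2$, $\Gamma\ge0$, and $(S,\Gamma)$ is klt outside $Z$. Let $\Aa(S,Z)$ be their closure in $N^1(S)_\Rr$. It is convex.

\begin{lemma}\label{lem:length}
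Let $R$ be an extremal ray of $\NE(S)$. Suppose that $R$ is negative on some class which is nef on $Z$, and on some class in $\Aa(S,Z)$. Then $R$ contains a curve $\gamma$ such that $y\cdot\gamma\ge-4d$ for all $y\in\Aa(S,Z)$.
\end{lemma}

\begin{proof}
The ray meets the image of $\NE(Z)$ only at $0$. If $(S,\Gamma)$ is klt outside $Z$ and $(K_S+\Gamma)\cdot R<0$, then by \cite[Theorem 1.1(5)]{Fuj} the ray contains a curve of $(K_S+\Gamma)$-degree at least $-2d$. Take for $\gamma$ a curve of minimal degree in $R$, and pass to the closure.
\end{proof}

\begin{lemma}\label{lem:psef}
Let $(S,\Delta+M)$, $Z$, $W$ and $c$ be as in {\rm(V2)}. Let $\Pi$ be an $\Rr$-Cartier divisor on $S$ whose pullback to a common resolution equals that of a pseudo-effective divisor $\Pi_W$ on $W$. There is $\epsilon_0>0$, depending only on $W,\Pi_W,c$, such that for $0\le\epsilon\le\epsilon_0$ the class $K_S+\Delta+M+\epsilon\Pi$ is a limit of classes $K_S+\Gamma$ with $\Gamma\ge0$ and $(S,\Gamma)$ klt outside $Z$.
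\end{lemma}

\begin{proof}
Fix an ample divisor $H_W$. For $0<\delta\le1$, choose $0\le\Pi_\delta\sim_\Rr\Pi_W+\delta H_W$. By (V1), there is $\epsilon_0$ such that $\epsilon_0w(\Pi_\delta)\le\frac c4A_W(w)$ for all $\delta$ and $w$.

Let $p\colon U\to S$ and $\mu\colon U\to W$ be a common resolution carrying $\tilde M$. Write $K_U+\Delta_U+\tilde M=p^*(K_S+\Delta+M)$. If $H$ is ample on $S$, then $\tilde M+p^*H$ is nef and big. So it is $\Rr$-linearly equivalent to $H'+E$, with $H'$ ample, $E\ge0$ and $w(E)\le\frac c4A_W(w)$ for all $w$. For small $\delta$, the divisor $H'-\epsilon\delta\mu^*H_W$ is ample. Choose a general effective representative $H''$ of it with $w(H'')\le\frac c4A_W(w)$ for all $w$. Then
\[
\Gamma=p_*(\Delta_U+\epsilon\mu^*\Pi_\delta+E+H'')
\]
is effective, $(S,\Gamma)$ is klt outside $Z$, and $K_S+\Gamma\sim_\Rr K_S+\Delta+M+\epsilon\Pi+H$. Let $H\to0$.
\end{proof}

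\begin{lemma}\label{lem:gap}
Let $\Pi\equiv\sum\rho_k\Pi_k$ be nef on $S$, with $\rho_k>0$ and $\Pi_k$ Cartier. Let $\epsilon>0$. Suppose that $L$ and all $L+\epsilon\Pi_k$ lie in $\Aa(S,Z)$, and that $L$ is non-negative on every $\Pi$-trivial curve. There is $\beta_0$, depending only on $d$, $\epsilon$ and the $\rho_k$, such that for $\beta\ge\beta_0$ the class $L+\beta\Pi$ is nef as soon as it is nef on $Z$.
\end{lemma}

\begin{proof}
The numbers $\sum\rho_kn_k$, with integers $n_k\ge-4d/\epsilon$, form a closed discrete set. Let $\delta>0$ be a lower bound for its positive elements, and put $\beta_0=4d/\delta$.

Suppose that $L+\beta\Pi$ is nef on $Z$ and negative on an extremal ray. Then $L$ is negative on this ray. Let $\gamma$ be given by Lemma \ref{lem:length}. Since $L\cdot\gamma<0$, we have $\Pi_k\cdot\gamma\ge-4d/\epsilon$ and $\Pi\cdot\gamma>0$. Thus $(L+\beta\Pi)\cdot\gamma\ge-4d+\beta\delta\ge0$, a contradiction.
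\end{proof}

\subsection{A Shokurov-type polytope}
In this subsection $(X,B+M)$ is $\Qq$-factorial g-dlt and $D=K_X+B+M$.

\begin{lemma}\label{lem:directions}
Let $S$ be a stratum such that $(D+u(K_X+B))|_S$ is PQC for some $u\in\Rr$. Then there is a rational subspace $V\subset N^1(S)_\Rr$, containing $D|_S$ and $M|_S$, such that $\Aa(S,Z_S)$ contains a neighborhood of $D|_S$ in $V$.
\end{lemma}

\begin{proof}
Put $L=D|_S$. Call a class $y$ admissible if $L+\epsilon y\in\Aa(S,Z_S)$ for all small $\epsilon>0$. Admissible classes form a convex cone. Let $\Lambda$ be the largest subspace in it.

By Lemma \ref{lem:psef}, the classes $\pm L$ and all pseudo-effective classes are admissible. Let $B_j$ be the components of $B-\lfloor B\rfloor$. Slightly decreasing $M$, or the coefficient of $B_j$, gives a g-dlt pair with the same strata. So $-M|_S$ and $-B_j|_S$ are admissible. Hence $\Lambda$ contains $L$, $M|_S$ and the $B_j|_S$, and therefore $(K_X+\lfloor B\rfloor)|_S$.

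Write $(D+u(K_X+B))|_S\equiv\sum\rho_k\Pi_k$, with $\rho_k>0$ and $\Pi_k$ pseudo-effective and Cartier. The sum lies in $\Lambda$ and each term is admissible, so each $\Pi_k$ lies in $\Lambda$. Let $V$ be spanned by $(K_X+\lfloor B\rfloor)|_S$, the $B_j|_S$ and the $\Pi_k$.
\end{proof}

\begin{proposition}\label{prop:nqc}
If $D$ is nef and every stratum satisfies the hypothesis of Lemma \ref{lem:directions}, then $D$ is NQC.
\end{proposition}

\begin{proof}
We show by induction on $d=\dim S$ that all $x\in\env D$ near $D$ are nef on the stratum $S$. We may assume that $L=D|_S\not\equiv0$. Choose a basis $y_1,\dots,y_m\in\Aa(S,Z_S)$ of $V$ in which $L$ has positive coordinates. For $x$ near $D$, the class $x|_S\in V$ is nef on $Z_S$, and its coordinates lie in a fixed compact subset of $(0,\infty)$.

If $x|_S$ is not nef, Lemma \ref{lem:length} gives a curve $\gamma$ with $x\cdot\gamma<0$ and $y_k\cdot\gamma\ge-4d$ for all $k$. Then the $y_k\cdot\gamma$ are bounded independently of $x$. Since $\gamma$ is integral on a lattice of $V$, only finitely many functionals on $V$ arise in this way. Each of them is either positive on $L$, or zero on $L$ and hence on $\env L$. So none is negative on $x|_S$ when $x$ is close enough to $D$.
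\end{proof}

\section{Special termination}\label{sec:special}

\begin{setting}\label{set}
Let $(X,B+M)$ be $\Qq$-factorial g-dlt and $D=K_X+B+M$. Let $X=X_0\dashrightarrow X_1\dashrightarrow\cdots$ be an infinite sequence of $D$-flips, each an isomorphism at the generic points of all strata. A subscript $i$ denotes the transform on $X_i$. Let $R_i$ be the flipping ray, and let $\Xi_i$ be the image of the flipping locus in the base of the flip.

We are given a divisor $G$ with $G_i\cdot R_i<0$ for all $i$, of one of two types.
\begin{enumerate}
\item[(a)] $G\equiv\sum r_jG^j$, where $r_j>0$, the $G^j$ are $\Qq$-divisors, and for every stratum $S$ the class of $G^j$ is a limit of classes of effective divisors not containing $S$.
\item[(b)] $G=K_X+B$.
\end{enumerate}
These assumptions persist if we discard finitely many flips.
\end{setting}

Fix a stratum $S$ of positive dimension and a resolution $W\to S'$. For a divisor $\Gamma$ on $X$ and a valuation $w$ over $S$, put
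\[
\ell_i(\Gamma;w)=w(\Gamma|_S)-w(\Gamma_i|_{S_i}),
\]
after moving $\Gamma$ so that it contains no stratum. This is linear in $\Gamma$, and it depends only on the numerical class by the negativity lemma. The number $\ell_i(D;w)$ is the increase in the log discrepancy of $w$ from $(S,B_S+M_S)$ to $(S_i,B_{S_i}+M_{S_i})$.

Suppose that $\Gamma_i\cdot R_i<0$. On the normalized graph of the flip, the pullback of $\Gamma_i$ minus that of $\Gamma_{i+1}$ is effective, and its support is the whole preimage of $\Xi_i$. Therefore
\begin{equation}\label{eq:mono}
\begin{gathered}
\ell_{i+1}(\Gamma;w)\ge\ell_i(\Gamma;w),\text{ with strict inequality}\\
\text{exactly when the center of $w$ maps into $\Xi_i$.}
\end{gathered}
\end{equation}
If $\Gamma_i\cdot R_i=0$, then equality always holds.

We call $\Gamma$ \emph{tame} on $S$ if there is a constant $C$ such that
\begin{equation}\label{eq:tame}
|\ell_k(\Gamma;w)|\le C\bigl(A_W(w)+A_{S'_i}(w)\bigr)\quad\text{for all $w$ and all $k\le i$.}
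\end{equation}

\begin{lemma}\label{lem:tame}
In both cases, $G\equiv\sum r_jG^j$ for $\Qq$-divisors $G^j$ which are tame on $S$.
\end{lemma}

\begin{proof}
(a) If $\Gamma\ge0$ does not contain $S$, then $\ell_k(\Gamma;w)\le w(\Gamma|_S)$. By (V1) and passage to the limit, $\ell_k(G^j;w)\le CA_W(w)$. The lower bounds follow because $\sum r_j\ell_k(G^j;w)\ge0$.

(b) We use the uniform rational polytopes of \cite[Theorem 5.6]{HLS}: a real coefficient vector is a convex combination of rational vectors which give lc pairs whenever the original vector does, on any variety of the given dimension. Thus $B=\sum r_jB^j$, where $r_j>0$, $\sum r_j=1$, $B^j$ is rational, and $(X_i,B^j_i)$ is lc for all $i$. Necessarily $B^j\ge\lfloor B\rfloor$.

Put $G^j=K_X+B^j$. By adjunction, $\ell_k(G^j;w)$ is the log discrepancy of $w$ for an lc pair on $S_k$ minus that for a fixed pair on $S$. So $\ell_k(G^j;w)\ge-CA_W(w)$. The upper bounds follow from
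\[
\sum r_j\ell_k(G^j;w)\le\ell_i(G;w)\le a(w,S_i,\Theta_{S_i})\le A_{S'_i}(w).\qedhere
\]
\end{proof}

The next lemma takes the place of the difficulty argument in \cite[Theorem 4.5]{HL}.

\begin{lemma}\label{lem:small}
Suppose that all flipping loci are disjoint from $Z_{S_i}$. Then for $i\gg0$, no prime divisor of $S_i$ or of $S_{i+1}$ maps into $\Xi_i$.
\end{lemma}

\begin{proof}
Move the $G^j$ so that they contain no stratum. We claim that the denominators of $G^j_i|_{T_i}$ are bounded for every stratum $T$. We argue by induction on the codimension, the case $T=X$ being clear.

Choose a stratum $T^+\supset T$ of dimension $\dim T+1$, and let $F$ be a prime divisor on $T_i$. If $F$ is a stratum, then $T^+_i$ is smooth at its generic point. Otherwise, by \cite[Proposition 16.6]{K+}, there is $m$ such that $m$ times any Weil divisor of $T^+_i$ is Cartier at that point, and $F$ has coefficient at least $1-1/m$ in $\Theta_{T_i}$. In this case $F$ is not a g-lc place over $T$, since the flips are isomorphisms at the generic points of strata. Hence
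\[
1/m\ge a(F,T_i,B_{T_i}+M_{T_i})\ge a(F,T,B_T+M_T)>0.
\]
The positive log discrepancies of a fixed g-lc pair are bounded away from zero, as one sees on a log resolution. So $m$ is bounded, and the claim follows.

Now let $F$ be a prime divisor of $S_{i+1}$ which maps into $\Xi_i$. By \eqref{eq:mono}, $a(F,S,B_S+M_S)<1$. Its center on $S$ is not contained in $Z_S$, because the flips are isomorphisms near $Z_S$. There are only finitely many such divisors over $S$ (cf.\ \cite[Proposition 2.36]{KM}).

Fix one of them. For the indices $k$ such that $F$ is a divisor on $S_k$, the numbers $\ell_k(G^j;F)$ are bounded by \eqref{eq:tame}, and have bounded denominators by the claim. So $\ell_k(G;F)$ takes finitely many values for these $k$. By \eqref{eq:mono}, there are only finitely many $i$ for which $F$ lies on $S_{i+1}$ and maps into $\Xi_i$.

Thus for $i\gg0$ no divisor of $S_{i+1}$ maps into $\Xi_i$, and $S'_i\dashrightarrow S'_{i+1}$ is a birational contraction. If a divisor of $S_i$ maps into $\Xi_i$, then it is contracted and the Picard number drops. This happens only finitely often.
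\end{proof}

\begin{theorem}\label{thm:special}
In Setting \ref{set}, let $S$ be a stratum such that the flipping loci are disjoint from $Z_{S_i}$ for $i\gg0$. Assume the following for $i\gg0$.
\begin{enumerate}
\item[(i)] $(D_i+uG_i)|_{S_i}$ is PQC for some $u\in\Rr$.
\item[(ii)] There are divisors $Q,\Omega$ on $X$ and a non-increasing sequence of positive numbers $\lambda_i\to0$, such that $(D_i+\lambda_iQ_i)\cdot R_i=\Omega_i\cdot R_i=0$ and $(D_i+\lambda_iQ_i+\Omega_i)|_{S_i}$ is nef.
\end{enumerate}
Then the flipping loci are disjoint from $S_i$ for $i\gg0$. In particular, {\rm(i)} and {\rm(ii)} cannot hold for all strata.
\end{theorem}

\begin{proof}
The last assertion follows from the first by induction on the dimension, because $X$ is a stratum. The first is clear if $\dim S=0$, and follows from Lemma \ref{lem:small} if $\dim S=1$. So let $\dim S\ge2$.

Discard finitely many flips, so that the hypotheses hold for all $i$ and all $S'_i$ are isomorphic in codimension one. For a divisor $\Gamma$ on $S'$ with transform $\Gamma_i$ on $S'_i$, put $\ell_i(\Gamma;w)=w(\Gamma)-w(\Gamma_i)$. This agrees with the earlier notation for divisors restricted from $X$, and we define tameness by \eqref{eq:tame}. Put
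\[
e_i(w)=\ell_i(D;w).
\]
By (V2) and \eqref{eq:compare}, there is $c>0$ such that
\begin{equation}\label{eq:AW}
cA_W(w)\le A_{S'_i}(w)\quad\text{if the center of $w$ on $S_i$ is not contained in $Z_{S_i}$.}
\end{equation}

\medskip\noindent\emph{Step 1. We have $D|_{S'}\equiv\sum_{j=1}^p\rho_jL^j$, where the $L^j$ are tame Cartier divisors on $S'$ and the $\rho_j$ are linearly independent over $\Qq$.}

Write $(D+uG)|_{S'}\equiv\sum b_h\Pi^h$, with $b_h>0$ and $\Pi^h$ pseudo-effective and Cartier. As in Lemma \ref{lem:tame}(a), $\ell_k(\Pi^h;w)\le CA_W(w)$. On the other hand,
\[
\sum b_h\ell_k(\Pi^h;w)=e_k(w)+u\ell_k(G;w)\ge u\ell_k(G;w),
\]
and $G$ is tame. So each $\Pi^h$ is tame. Thus $D|_{S'}$ lies in the rational subspace spanned by the tame classes $\Pi^h$ and $G^j|_{S'}$. Take for the $L^j$ a basis of $\env{D|_{S'}}$ consisting of Cartier divisors.

\medskip\noindent\emph{Step 2. For each integer $s>0$, there are an ideal $\Jj_s\subset\Oo_W$ and an index $i(s)$ such that}
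\begin{equation}\label{eq:uniform}
w(\Jj_s)\le se_i(w)\le w(\Jj_s)+A_W(w)\quad\text{for all $w$ and all $i\ge i(s)$.}
\end{equation}

By (ii),
\[
\phi_i(w):=\ell_i(D+\lambda_iQ+\Omega;w)=\sum_{k<i}\Bigl(1-\frac{\lambda_i}{\lambda_k}\Bigr)\bigl(e_{k+1}(w)-e_k(w)\bigr).
\]
So $0\le\phi_i\le e_i$, and both sequences increase pointwise to the same limit $e_\infty$. On a common resolution $\mu\colon U\to W$ of $W$ and $S_i$, we have $\phi_i(w)=w(\Phi_i)$ for an effective divisor $\Phi_i$, and $\mu^*((D+\lambda_iQ+\Omega)|_W)-\Phi_i$ is nef. Taking $\Phi_i$ with simple normal crossings, put
\[
\Jj_{s,i}=\mu_*\Oo_U(K_{U/W}-\lfloor s\Phi_i\rfloor).
\]
These ideals do not depend on $U$, and they decrease with $i$. By Kawamata--Viehweg vanishing and Castelnuovo--Mumford regularity, there is a line bundle $H_s$ such that $\Jj_{s,i}\otimes H_s$ is globally generated for every $i$. The spaces of sections form a descending chain in $H^0(W,H_s)$. Hence $\Jj_{s,i}$ is a fixed ideal $\Jj_s$ for $i\ge i(s)$.

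We have
\[
w(\Jj_{s,i})\le s\phi_i(w)\le w(\Jj_{s,i})+A_W(w).
\]
The second inequality follows from the definition. For the first, note that $-\Phi_i$ is $\mu$-nef. So $\Phi_i$ is a limit of $\Qq$-divisors $\Phi\ge\Phi_i$ with $-\Phi$ $\mu$-ample. For divisible $m$, write $\Oo_U(-m\Phi)=\mathfrak a\Oo_U$ with $\mathfrak a\subset\Oo_W$. Subadditivity of multiplier ideals \cite[Theorem 9.5.20]{Laz} gives $\mathfrak a^s\subset\Jj(\mathfrak a^{s/m})^m\subset\Jj_{s,i}^m$, so $w(\Jj_{s,i})\le sw(\Phi)$.

Now \eqref{eq:uniform} follows from $\phi_i\le e_i\le e_\infty=\lim\phi_i$.

\medskip\noindent\emph{Step 3. There is a countable set $\mathcal E\subset\Rr$ containing every limit $\lim_a e_{i_a}(w_a)$, where $i_a\to\infty$ and the $w_a$ are integral with $A_W(w_a)$ bounded.}

Fix a tower of resolutions $\cdots\to W_2\to W_1\to W$ such that $W_s$ principalizes $\Jj_s$. The integers $w_a(K_{W_s/W})$ lie between $0$ and $A_W(w_a)$. After taking a diagonal subsequence, they are eventually constant in $a$ for each $s$. The constants are bounded and non-decreasing in $s$. Hence there is $m$ such that, for each $t\ge m$, we have $w_a(K_{W_t/W_m})=0$ for $a\gg0$. For such $a$, the valuation $w_a$ vanishes on every exceptional divisor of $W_t\to W_m$.

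Let $E$ run through the finitely many prime divisors of $W_m$ which are exceptional over $S$. By (V1), we may assume that each $w_a(E)$ is a constant integer $c_E$. By \eqref{eq:uniform}, no other prime divisor of $W_m$ occurs in $\Jj_s$, since $e_i$ vanishes on the prime divisors of $S$. Thus
\[
w_a(\Jj_s)=\sum_Ec_E\ord_E(\Jj_s)\qquad\text{for each $s$ and all $a\gg0$.}
\]
Divide by $s$, let $s\to\infty$, and use \eqref{eq:uniform}. The limit in question equals $\sum c_Ee_\infty(\ord_E)$. There are only countably many choices of $m$ and $(c_E)$.

\medskip\noindent\emph{Step 4. There is $r\in\Zz_{>0}$ such that all $rL^j_i$ are Cartier over $S_i\setminus Z_{S_i}$.}

Suppose not. Along a subsequence, there are closed points $x_i\in S'_i$ over $S_i\setminus Z_{S_i}$ such that the $L^j_i$ generate subgroups of $\Cl(\Oo_{S'_i,x_i})$ whose orders tend to infinity. Through $\chi\mapsto(\chi(L^j_i))_j$, their character groups become finite subgroups of $(\Rr/\Zz)^p$. We may assume that these converge in the Hausdorff metric to a closed subgroup. It is not discrete, because large finite subgroups contain small nonzero elements and all their multiples. So it contains a circle $\{\tau z\mid\tau\in\Rr\}$, with $0\ne z\in\Zz^p$.

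Fix any $\tau\in\Rr$, and choose characters $\chi_i\to\tau z$. Along a further subsequence, Lemma \ref{lem:phase} gives $q$ and integral valuations $w_i$ with $A_{S'_i}(w_i)$ bounded. By \eqref{eq:AW}, $A_W(w_i)$ is bounded. By tameness, so are the numbers $\ell_i(L^j;w_i)$. Since $L^j$ is Cartier on $S'$,
\[
\ell_i(L^j;w_i)\equiv-q\chi_i(L^j_i)\pmod\Zz.
\]
We may therefore assume that these numbers converge to $n_j-q\tau z_j$, with $n_j\in\Zz$. Steps 1 and 3 give
\[
\sum\rho_jn_j-q\tau\sum\rho_jz_j\in\mathcal E.
\]
But $\sum\rho_jz_j\ne0$ by linear independence. So $\tau$ lies in a fixed countable set, which is absurd.

\medskip\noindent\emph{Step 5. Conclusion.}

Suppose that $S_i$ meets the flipping locus for infinitely many $i$. For these $i$, choose a closed point of $S'_{i+1}$ over $\Xi_i$. Along a subsequence, Lemma \ref{lem:phase} gives integral valuations $w_i$, centered at these points, with $A_{S'_{i+1}}(w_i)$ bounded. Their centers avoid $Z_{S_i}$ and $Z_{S_{i+1}}$, and $A_W(w_i)$ is bounded by \eqref{eq:AW}.

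By tameness and Step 4, the numbers $\ell_i(L^j;w_i)$ and $\ell_{i+1}(L^j;w_i)$ lie in a bounded subset of $\frac1r\Zz$. Hence $e_{i+1}(w_i)-e_i(w_i)$ takes only finitely many values. It is positive by \eqref{eq:mono}, and it tends to zero by \eqref{eq:uniform}. This is a contradiction.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The log smooth case}

\begin{theorem}\label{thm:smooth}
Let $(X,B)$ be log smooth and lc, let $M$ be nef on $X$, and let $D=K_X+B+M$ be pseudo-effective. Suppose that $D\equiv G+P$, where $P$ is nef and is PQC on every lc center. Assume one of the following.
\begin{enumerate}
\item[(a)] $G$ is effective and contains no lc center, and $P$ is PQC.
\item[(b)] $G=K_X+B$, $P=M$, and $M$ or $D$ is PQC.
\end{enumerate}
Then some g-MMP on $D$ terminates with a model on which $D$ is NQC.
\end{theorem}

\begin{proof}
Every step below will be both $D$-negative and $G$-negative. So any infinite sequence of steps has a tail as in Setting \ref{set}.

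Let $Y$ be a model reached by such steps. On a common resolution, the pullback of $P_Y$ is that of $P$ plus an effective divisor. This divisor does not contain the transform of any g-lc center of $Y$, since $X\dashrightarrow Y$ is an isomorphism at their generic points. So $P_Y$ is PQC on every g-lc center. Moreover, $P_Y$ or $D_Y$ is PQC. Hence, for every $t\ge0$ and every stratum $S$ of $Y$,
\begin{equation}\label{eq:pqc}
(D_Y+tP_Y+uG_Y)|_S\text{ is PQC for $u=-1$ or for $u=t$.}
\end{equation}
This gives hypothesis (i) of Theorem \ref{thm:special} each time we use it.

\medskip\noindent\emph{Step 1. We construct a $P$-trivial g-MMP.}

Fix an effective ample divisor $Q$, containing no lc center, with $D+Q$ nef. Suppose that $X_i$ has been constructed by $P$-trivial steps. Let $\lambda_i$ be the least $\lambda\ge0$ such that $D_i+\lambda Q_i$ is non-negative on the face $P_i^\perp\cap\NE(X_i)$. If $\lambda_i=0$, we stop.

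Suppose that $\lambda_i>0$. Inductively, the earlier steps are $(D+\lambda Q)$-non-positive for $0<\lambda\le\lambda_i$. So $D_i+\lambda Q_i$ is the class of a klt pair with big boundary, and has finitely many negative extremal rays. Taking $\lambda=\lambda_i/2$, we find a $P_i$-trivial extremal ray $R_i$ with
\[
(D_i+\lambda_iQ_i)\cdot R_i=0,\qquad G_i\cdot R_i=D_i\cdot R_i<0.
\]
Taking $\lambda=\lambda_i$, we see that $D_i+\lambda_iQ_i+\beta P_i$ is nef for some $\beta$. Let $X_{i+1}$ be the divisorial contraction or flip of $R_i$. The last divisor remains nef on $X_{i+1}$, so $\lambda_{i+1}\le\lambda_i$.

All classes in $\env P$ are trivial on these steps. By the cone theorem, Cartier divisors with class in $\env P$ remain Cartier.

\medskip\noindent\emph{Step 2. This g-MMP stops, on a model where $D+\beta P$ is nef for some $\beta$.}

Suppose that it is infinite. Then $\lambda_i\to0$, since otherwise it is an MMP for a klt pair with big boundary. Pass to a tail as in Setting \ref{set}. We prove by induction on $\dim S$ that, for every stratum $S$, there is $\beta_S$ such that for $i\gg0$:
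\begin{center}
$(D_i+\lambda_iQ_i+\beta_SP_i)|_{S_i}$ is nef, and the flipping locus avoids $S_i$.
\end{center}

Reindex so that all flipping loci avoid $Z_{S_i}$. Put $L_i=(D_i+\lambda_iQ_i)|_{S_i}$. Write $P|_S\equiv\sum\rho_k\Pi^k|_S$, where $\rho_k>0$ and the $\Pi^k$ are Cartier divisors with class in $\env P$. We claim that there is $\epsilon>0$ such that
\begin{equation}\label{eq:adj}
L_i,\ L_i+\epsilon\Pi^k_i|_{S_i}\in\Aa(S_i,Z_{S_i})\quad\text{for all $k$ and all $i\gg0$.}
\end{equation}

If $P|_S$ is PQC, choose the $\Pi^k|_S$ pseudo-effective. Let $W$ be a resolution of $S$, and let $w$ have center not contained in $Z_{S_i}$. For $i\gg0$, (V1) and (V2) give
\[
a(w,S_i,B_{S_i}+\lambda_iQ_i|_{S_i}+M_{S_i})\ge a(w,S,B_S+M_S)-\lambda_iw(Q|_S)\ge\tfrac c2A_W(w).
\]
So \eqref{eq:adj} follows from the uniformity in Lemma \ref{lem:psef}.

Otherwise $S=X$, $P=M$, and $D$ is PQC. By Lemmas \ref{lem:psef} and \ref{lem:directions} and convexity, $D+\lambda Q+\epsilon\Pi^k\in\Aa(X,Z_X)$ for all small $\lambda,\epsilon\ge0$. For $\lambda<\lambda_i$, the first $i$ flips are negative for this class, hence for all nearby classes. They are isomorphisms near $Z_X$, so they take nearby pairs which are klt outside $Z_X$ to pairs which are klt outside $Z_{X_i}$. Letting $\lambda\to\lambda_i$ gives \eqref{eq:adj}.

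Now Lemma \ref{lem:gap} and the induction hypothesis give $\beta_S$. Theorem \ref{thm:special} with $\Omega=\beta_SP$ completes the induction. For $S=X$ we get a contradiction.

So $\lambda_i=0$ for some $i$. On this fixed model, \eqref{eq:adj} holds for every stratum by Lemmas \ref{lem:psef} and \ref{lem:directions}. Applying Lemma \ref{lem:gap} to the strata in order of dimension, we see that $D_i+\beta P_i$ is nef for some $\beta$. Call this model $Y_0$.

\medskip\noindent\emph{Step 3. We decrease the coefficient of $P$.}

We omit the subscripts on transforms. Suppose that $Y_k$ has been constructed, and let $t_k$ be the least $t\ge0$ such that $D+tP$ is nef on $Y_k$. Inductively, all earlier steps are $(D+tP)$-negative for $0\le t\le t_k$. So $(Y_k,B+(M+tP))$ is g-dlt for these $t$.

Proposition \ref{prop:nqc} shows that $D+t_kP$ is NQC on $Y_k$. Its hypothesis holds with $u=0$ in case (a), and by \eqref{eq:pqc} in case (b). If $t_k=0$, we are done.

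Otherwise, choose $0<t<t_k$ close to $t_k$. Then $D+tP$ is a positive multiple of
\[
D+\frac t{t_k-t}(D+t_kP).
\]
By \cite[Lemma 3.18]{HL}, a g-MMP on a g-lc adjoint divisor plus a large multiple of an NQC divisor is trivial for that NQC divisor; the pair itself need not be NQC. So every step of a g-MMP on $D+tP$ is $(D+t_kP)$-trivial. It is therefore $P$-positive, $D$-negative and $G$-negative.

Run such a g-MMP with scaling of an ample divisor. If it were infinite, its scaling numbers would tend to zero, contradicting Theorem \ref{thm:special} for the nef part $M+tP$ and $\Omega=0$. So it ends, after at least one step, with a model $Y_{k+1}$, and $t_{k+1}\le t<t_k$.

Suppose that $t_k>0$ for all $k$, and put $t_\infty=\lim t_k$. Together, the steps from $Y_0$ on form an infinite g-MMP on $D+t_\infty P$ with scaling of $P$. Its scaling numbers $t_k-t_\infty$ are positive and tend to zero. This contradicts Theorem \ref{thm:special} with $Q=P$ and $\Omega=0$.
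\end{proof}

\subsection{Existence of minimal models}

\begin{proposition}\label{prop:scaling}
Let $(X,B+M)$ be $\Qq$-factorial g-dlt and $D=K_X+B+M$. Suppose that $g^*D\equiv\sum r_jG^j$ on a resolution $g$, where $r_j>0$ and the $G^j$ are pseudo-effective $\Qq$-divisors. Suppose that $\sigma_v(G^j)=0$ for all $j$ and every g-lc place $v$ with $\sigma_v(D)=0$. Then every g-MMP on $D$ with scaling of an ample divisor $Q$ terminates.
\end{proposition}

\begin{proof}
Otherwise the scaling numbers $\lambda_i$ tend to zero. Choose $k$ such that all steps from $X_k$ on are flips which are isomorphisms at the generic points of strata.

Let $v$ be a g-lc place of the pair on $X_k$. Every step is an isomorphism at the generic point of its center. So $v$ is a g-lc place over $X$, and $\sigma_v(D+\lambda_iQ)=0$ for all $i$. Hence $\sigma_v(D)=0$, and so $\sigma_v(G^j)=0$.

Let $G^j_k$ be the pushforward of $G^j$ to $X_k$. Pushing forward effective divisors whose classes approach $G^j$, and using lower semicontinuity, we get
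\[
0\le\sigma_v(G^j_k)\le v(G^j_k)-v(G^j).
\]
The sum of the right-hand sides with weights $r_j$ is $v(D_k)-v(D)=0$. So $\sigma_v(G^j_k)=0$.

Pass to a resolution which is an isomorphism over the smooth locus of $X_k$. By \cite[Proposition 2.8]{ELMNP}, the center of $v$ there is not contained in the restricted base locus of the pullback of $G^j_k$. Thus $G=D_k$ is of type (a) in Setting \ref{set}. Theorem \ref{thm:special}, with $u=-1$ and $\Omega=0$, gives a contradiction.
\end{proof}

In the next two proofs, $D=K_X+B+M$ and $g\colon W\to X$ is a sufficiently high log resolution. We write $K_W+B_W+\tilde M=g^*D$. We choose $E^+$ as in Lemma \ref{lem:reduce}, such that $B_W+E^+$ is a boundary whose components of coefficient one are those of $B_W$. Each lc center of $(W,B_W+E^+)$ is then dominated by a g-lc place of $(X,B+M)$. So a divisor on $W$ which is PQC on the g-lc places is PQC on these centers.

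\begin{proof}[Proof of Theorem \ref{thm:A}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ follow from Section \ref{sec:pre}. Suppose that $D$ is PQC, or that $D$ is pseudo-effective and $\tilde M$ is PQC. Then Theorem \ref{thm:smooth}(b) applies to $(W,B_W+E^++\tilde M)$. By Lemma \ref{lem:reduce} with $E^-=0$, the resulting model is an NQC minimal model of $(X,B+M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
An NQC minimal model gives a birational Zariski decomposition with $P$ NQC. It is adapted, so $(1)\Rightarrow(2)$. Clearly $(2)\Rightarrow(3)$.

Assume (3). We may suppose that $P$ and $N$ live on $W$, and that the supports of $N$, $B_W$ and $E^+$ together have simple normal crossings. Let $E^-$ be $\epsilon$ times the sum of the components $F$ of $N$ with coefficient one in $B_W$. For each of them, $0<\sigma_F(D)\le\ord_F(N)$. Choose $0<\epsilon<1$ smaller than all these $\sigma_F(D)$, and put
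\[
\Gamma=B_W+E^+-E^-,\qquad G=N+E^+-E^-.
\]
Then $K_W+\Gamma+\tilde M\equiv G+P$, and $G$ is effective and contains no lc center of $(W,\Gamma)$. Theorem \ref{thm:smooth}(a) and Lemma \ref{lem:reduce} give (1).

If the class of $D$ is rational and pseudo-effective, take a $\Qq$-factorial g-dlt modification \cite[Proposition 3.9]{HL}. Proposition \ref{prop:scaling}, with a single divisor $G^1\equiv g^*D$, gives a g-log minimal model. Its adjoint class is nef and rational, hence NQC.

Finally, suppose that (1) holds and the pair is $\Qq$-factorial g-dlt. Take the Zariski decomposition $P+N$ given by (1). Let the $G^j$ be the components of $N$, together with nef Cartier divisors of which $P$ is a positive combination. If $\sigma_v(D)=0$, then $v(N)=0$, so all $\sigma_v(G^j)$ vanish. Proposition \ref{prop:scaling} gives the termination.
\end{proof}

\subsection{A big adjoint divisor without a Zariski decomposition}

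\begin{lemma}\label{lem:surface}
There are a smooth surface $V$, a smooth divisor $\Delta\ne0$ and a nef divisor $\theta\not\equiv0$ on $V$, such that
\[
K_V+\tfrac13\Delta\equiv0,\qquad\theta^2=\theta\cdot\Delta=0,
\]
and $t\theta-s\Delta$ is not pseudo-effective for any $s,t>0$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive cube root of unity and $A=(\Cc/\Zz[\zeta])^2$. Multiplication by $\zeta$ has nine fixed points. Let $\hat A$ be their blow-up, with exceptional divisor $\hat E$. The quotient $q\colon\hat A\to V$ by this action is smooth, and its branch divisor $\Delta$ is smooth with $q^*\Delta=3\hat E$. From $\hat E=K_{\hat A}=q^*K_V+2\hat E$ we get $K_V+\frac13\Delta\equiv0$.

The matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ acts on $A$ and commutes with $\zeta$. It induces an automorphism $\psi$ of $V$ which preserves $\Delta$. Let $l$ be a linear form on $\Cc^2$ which is an eigenvector for the eigenvalue greater than one. Since $\rho(A)=4=h^{1,1}(A)$, the class of $\sqrt{-1}\,dl\wedge d\bar l$ lies in $N^1(A)_\Rr$. It is nef, $\zeta$-invariant and of square zero. Its pullback to $\hat A$ descends to a nef class $\theta$ on $V$, with $\theta^2=\theta\cdot\Delta=0$ and $\psi^*\theta=\kappa\theta$ for some $\kappa>1$.

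If $t\theta-s\Delta$ were pseudo-effective, so would be $\kappa^{-k}t\theta-s\Delta$ for all $k$. In the limit, $-\Delta$ would be pseudo-effective, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
First let $n=4$. We omit pullbacks from the notation.

\medskip\noindent\emph{Step 1. The construction.}
Let $H$ be an ample Cartier divisor on $V$, and let $U=\Pp_V(\Oo\oplus\Oo(H))$. It has disjoint sections $T$ and $T_\infty\sim T+H$. The divisor $T_\infty$ is semiample and big, and $K_U\equiv K_V-T-T_\infty$.

Let $X$ be the blow-up of $U\times\Pp^1$ along $\Delta_U\times\{0\}$, where $\Delta_U$ is the preimage of $\Delta$. Let $E$ be the exceptional divisor. Let $F$ and $\tilde\Delta$ be the strict transforms of $U\times\{0\}$ and $\Delta_U\times\Pp^1$, and let $f$ be the class of a fiber over $\Pp^1$. Then $f\equiv F+E$ and $\Delta\equiv\tilde\Delta+E$. Put
\[
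B=T+\tfrac13\tilde\Delta+\tfrac56F,\qquad M=\theta+2T_\infty+2f.
\]
The pair $(X,B)$ is log smooth, $T$ is its only lc place, and $M$ is nef and big. Since $K_X\equiv K_V-T-T_\infty-2f+E$, we find
\[
D:=K_X+B+tM\equiv\Bigl(t\theta+(2t-1)T_\infty+(2t-\tfrac43)f\Bigr)+\tfrac16F.
\]
The divisor in parentheses is nef and big for $t\ge1$. This proves (1) and (2), and shows that $\sigma_T(D)=0$.

\medskip\noindent\emph{Step 2. A lower bound on $T$.}
Put $\Sigma=F\cap T\cong V$. For any real $\sigma$,
\[
(D|_T-\sigma\Sigma)|_\Sigma\equiv t\theta-(\tfrac16-\sigma)\Delta.
\]
For $\sigma=\sigma_\Sigma(D|_T)$, this class is pseudo-effective. By Lemma \ref{lem:surface},
\begin{equation}\label{eq:lower}
\sigma_\Sigma(D|_T)\ge\tfrac16.
\end{equation}

\medskip\noindent\emph{Step 3. An upper bound on $X$.}
For an integer $m>0$, let $v_m$ be the monomial valuation at the generic point of $\Sigma$ with $v_m(F)=1$ and $v_m(T)=m$. Let $s>0$ be small and put $h=s/2m$. The divisor $L=t\theta+hH-s\Delta$ on $V$ satisfies $L\cdot H>0$ and $L^2=2th\,\theta\cdot H+O(s^2)>0$. So $L$ is big. Moreover,
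\[
D\equiv L+hT+(2t-1-h)T_\infty+s\tilde\Delta+(2t-\tfrac43+s)f+(\tfrac16-s)F.
\]
The classes $L$, $T_\infty$, $\tilde\Delta$ and $f$ have effective representatives not containing $\Sigma$. Hence, for every $m$,
\begin{equation}\label{eq:upper}
\sigma_{v_m}(D)\le mh+\tfrac16-s<\tfrac16.
\end{equation}

\medskip\noindent\emph{Step 4. Conclusion.}
Suppose that $g^*D\equiv P+N$ is a birational Zariski decomposition on $Y$. We may assume that the strict transform $T_Y$ of $T$ is smooth. It is not a component of $N$, because $\sigma_T(D)=0$. Restricting the decomposition to $T_Y$ and using \eqref{eq:lower}, we get $\ord_\Sigma(N|_{T_Y})\ge\frac16$.

Let $y$ be an equation of $T$ at the generic point of $\Sigma$. Write a nonzero rational function as $\varphi=y^a\varphi_0$ with $\ord_T\varphi_0=0$, and put $b=\ord_\Sigma(\varphi_0|_T)$. Then $v_m(\varphi)=am+b$ for $m\gg0$.

Take an affine open set of $Y$ which meets the center of $\ord_\Sigma$ on $T_Y$, and on which the components of $N$ are principal. Apply the formula to generators of its coordinate ring and to equations of these components. For $m\gg0$, it shows that $v_m$ has a center on this open set, and that
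\[
\sigma_{v_m}(D)=v_m(N)=\ord_\Sigma(N|_{T_Y})\ge\tfrac16.
\]
This contradicts \eqref{eq:upper} and proves (3).

For $n>4$, take the product with $\Pp^{n-4}$ and add $-2K_{\Pp^{n-4}}$ to $M$. This adds to $D$ the pullback of an ample divisor on $\Pp^{n-4}$. Step 2 holds after restricting to a very general fiber over $\Pp^{n-4}$, and the other steps are unchanged.
\end{proof}

\end{document}
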